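\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\fin{\hfill$\square$\par\medskip}
\newcommand{\ato}[1]{\left\Vert #1\right\Vert_{ato}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\MHL}{\mathcal{M}_{HL}}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{prop}[theo]{\bf Proposition}
\newtheorem{defi}[theo]{\bf Definition}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}
\title{\bf Hardy-Sobolev spaces on graphs by Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Russ and Turkawi proved that, on a doubling graph with an $L^1$ Poincar\'e inequality, the Hardy-Sobolev spaces defined by Haj\l asz gradients, by maximal functions and by atoms coincide. We give a short proof of this theorem. The atoms are built from minima and maxima of distance functions, and one decomposition serves for all exponents. No Calder\'on-Zygmund decomposition, partition of unity or Sobolev-Poincar\'e inequality is needed.
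\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The Euclidean case}
For $1<p\leq+\infty$, the condition $\nabla f\in L^p(\R^n)$ can be expressed without derivatives. It holds exactly when a maximal function $Nf$, which measures the mean oscillation of $f$ on balls divided by their radius, belongs to $L^p$ (\cite{calderon}). It also holds exactly when
$$
|f(x)-f(y)|\leq |x-y|\,(g(x)+g(y))\quad\mbox{a.e.}
$$
for some $g\in L^p$ (\cite{haj}). For $p=1$, these two conditions describe instead the functions whose gradient lies in the Hardy space $H^1(\R^n)$ (\cite{miyachi,ks}). This Hardy-Sobolev space has an atomic decomposition (\cite{stri}), and can also be recognized by testing $f$ against divergences of vector fields (\cite{art}).

\subsection{The case of manifolds, metric spaces and graphs}
On doubling metric measure spaces, the equivalence of the first two conditions for $p=1$ is due to Kinnunen and Tuominen (\cite{kt}). On doubling manifolds with an $L^1$ Poincar\'e inequality, Badr and Dafni obtained the atomic decomposition (\cite{bd10}) and the description by divergences (\cite{bd11}). That the atomic space does not depend on the exponent of the atoms had been shown by Badr and Bernicot (\cite{bb}). Russ and Turkawi established all these equivalences on graphs (\cite{rt}, Theorem 2.12).

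Most of the work in \cite{rt} goes into the atomic decomposition, which follows \cite{bd10,bb} and has four stages. The first is Haj\l asz's Sobolev-Poincar\'e inequality with an exponent below $1$. The second is a Calder\'on-Zygmund decomposition, built on a Whitney partition of unity. In the third, the decompositions at two consecutive heights are subtracted, with correction terms indexed by pairs of Whitney balls; this gives atoms with an exponent close to $1$. The fourth is an iteration which raises this exponent to $+\infty$. More recently, Gallegos, Mourgoglou and Tolsa (\cite{gmt}) decomposed the Haj\l asz spaces $M^{1,p}$, $0<p\leq1$, of uniformly perfect doubling spaces directly into Lipschitz atoms. They avoid Sobolev embeddings, but still go through a Calder\'on-Zygmund decomposition.

\medskip

\noindent This note proves the theorem of Russ and Turkawi without any of the four stages. The main point is the following estimate for the atomic semi-norm of an $L$-Lipschitz function $h$ (Proposition \ref{lip}):
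\begin{equation}\label{key}
\ato{h}\lesssim L\, m(\{h\neq0\}).
\end{equation}
To obtain it, we truncate $h$ by the upper envelope of $n$ tent functions. Each new tent changes the truncation on one ball only, and taking maxima and minima never increases a Lipschitz constant. Hence neither the overlap of the balls nor the ratio of neighbouring radii has to be controlled. Applying \eqref{key} to the differences of the Lipschitz truncations of $f$ gives the decomposition at once.

The other ingredients are known. Lipschitz truncation goes back to \cite{liu,af}; for Haj\l asz gradients it appears in \cite{haj}, and the very functions $f_k$ of Section \ref{direct} are used in \cite{jsyy} for another purpose. Summing differences over dyadic heights is the usual scheme for Hardy spaces (\cite{stein}, Chapter III). Our choice of balls is of Whitney type, and Lemma \ref{cancel} adapts the classical treatment of molecules (\cite{cw77}). The arguments of Sections \ref{pointwise} and \ref{converse} are essentially those of \cite{hk,bd10,bd11,rt}, and are written out in full. The only results used without proof are McShane's extension formula, the Hardy-Littlewood maximal theorem and the finite-dimensional Hahn-Banach theorem.

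\section{Description of the results}
We write $A\lesssim B$ for $A\leq CB$, where $C$ depends only on the constants in the assumptions on the graph and on the exponents involved. All functions are real-valued.

\subsection{Presentation of the graph}
The setting is that of \cite{rt}. An infinite set $\Gamma$ carries a symmetric weight $\mu_{xy}\geq0$. We write $x\sim y$ when $\mu_{xy}>0$, and $E$ is the set of such pairs $(x,y)$, called edges. The graph is connected, and the number of neighbours of a vertex is bounded. The graph distance is $d$, and $B(x,r):=\{y;\ d(x,y)\leq r\}$ for real $r>0$. Thus balls are finite and $\Gamma$ is countable. A ball $B$ is given together with its centre and its radius $r(B)$. We denote by $E_B$ the set of edges with both ends in $B$, and by $\mathring B$ the set of points of $B$ with no neighbour outside $B$.

\subsubsection{The measure}
Put $m(x):=\sum_y\mu_{xy}$, $V(B):=m(B)$ and $V(x,r):=m(B(x,r))$. The norms $\Vert\cdot\Vert_p$, the pairing $\langle f,g\rangle:=\sum_\Gamma fgm$ and the averages $f_B$ refer to the measure $m$. The doubling property reads
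\begin{equation}\label{D}\tag{$D$}
V(x,2r)\leq CV(x,r)\qquad(x\in\Gamma,\ r>0).
\end{equation}
It implies
\begin{equation}\label{plusone}
V(x,r+1)\lesssim V(x,r),
\end{equation}
since $r+1\leq3r$ for $r\geq\frac12$, while replacing $r<\frac12$ by $\frac12$ changes neither ball. It also implies that the maximal operator $\MHL f(x):=\sup_{B\ni x}|f|_B$ is bounded on $L^t(\Gamma)$ for $1<t\leq+\infty$ (\cite{cw71}, Chapter III).

\subsubsection{The gradient and the divergence}
With $p(x,y):=\mu_{xy}/m(x)$, set
$$
df(x,y):=f(y)-f(x),\qquad \nabla f(x):=\Big(\frac12\sum_{y\sim x}p(x,y)\,df(x,y)^2\Big)^{1/2}.
$$
Note that $\nabla f\leq L$ if $f$ is $L$-Lipschitz. The divergence of an antisymmetric function $F$ on $E$ is $\delta F(x):=\sum_{y\sim x}p(x,y)F(x,y)$. When $F$ has finite support, antisymmetry gives, for every $u$,
\begin{equation}\label{ipp}
\langle u,\delta F\rangle=-\frac12\sum_{(x,y)\in E}du(x,y)F(x,y)\mu_{xy}.
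\end{equation}

\subsubsection{The ellipticity condition and the Poincar\'e inequality}
The two remaining assumptions are that, for some $\alpha>0$,
\begin{equation}\label{Da}\tag{$\Delta(\alpha)$}
x\sim x\mbox{ for all }x,\qquad p(x,y)\geq\alpha\mbox{ for all }x\sim y,
\end{equation}
and that, for all functions $f$ and all balls $B$,
\begin{equation}\label{P}\tag{$P_1$}
\sum_B|f-f_B|\,m\leq Cr(B)\sum_B\nabla f\, m.
\end{equation}
Under \eqref{Da} we have $p(x,y)^{1/2}\leq\alpha^{-1/2}p(x,y)$, whence
\begin{equation}\label{gradedge}
\nabla f(x)m(x)\lesssim\sum_{y\sim x}|df(x,y)|\mu_{xy}.
\end{equation}

\subsection{Hardy-Sobolev spaces}
\subsubsection{Haj\l asz gradients and maximal functions}
A function $g\geq0$ is a Haj\l asz gradient of $f$ if
$$
|f(x)-f(y)|\leq d(x,y)(g(x)+g(y))\qquad(x,y\in\Gamma).
$$
An antisymmetric function $F$ on $E$ is admissible for a ball $B$ if $F$ vanishes outside $E_B$, $\delta F$ vanishes outside $\mathring B$, and
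$$
|F|\leq\frac1{V(B)},\qquad|\delta F|\leq\frac1{r(B)V(B)}.
$$
The two maximal functions are
$$
Nf(x):=\sup_{B\ni x}\frac1{r(B)V(B)}\sum_B|f-f_B|\,m,\qquad
\Mp f(x):=\sup_{B\ni x}\ \sup_{F\ \mathrm{admissible\ for}\ B}|\langle f,\delta F\rangle|.
$$
\begin{defi}
The spaces $\dot S^{1,1}(\Gamma)$, $\dot HS^1_{\max}(\Gamma)$ and $\dot M^{1,1}(\Gamma)$ are defined by the finiteness of the semi-norms $\Vert Nf\Vert_1$, $\Vert\Mp f\Vert_1$ and $\inf_g\Vert g\Vert_1$ respectively, where $g$ ranges over the Haj\l asz gradients of $f$.
\end{defi}

\begin{rem}\rm
The definition of $\Mp$ printed in \cite{rt} sums $f\,\delta F\,m$ over $\mathring B$ and puts no condition on $\delta F$ outside $\mathring B$. However, the proof of Proposition 3.4 there uses $\sum_{\mathring B}\delta F\,m=0$, and some such condition is necessary. Indeed, on $\Z$ with $\mu_{xy}=1$ for $|x-y|\leq1$, the ball $B(x,1)$ and the field $F(x,x+1)=-F(x+1,x)=\frac19$ would otherwise give $\Mp1\geq\frac19$, although $N1=0$.

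One could instead require only $\sum_{\mathring B}\delta F\,m=0$, or else bound and sum $\delta F$ over the whole of $B$. Either choice enlarges our class of fields and leaves the proof of $\Mp f\leq Nf$ below unchanged, so Theorem \ref{main} holds for these readings too. The factor $\frac12$ in the $L^\infty(E)$ norm of \cite{rt} only affects constants.
\end{rem}

\subsubsection{Atoms}
\begin{defi}
Let $1<t\leq+\infty$ and $\frac1t+\frac1{t'}=1$. A $(1,t)$-atom is a function $a$, supported in a ball $B$, such that
$$
\Vert\nabla a\Vert_t\leq V(B)^{-1/t'}\qquad\mbox{and}\qquad\sum_\Gamma a\,m=0.
$$
An atomic decomposition of $f$ consists of $(1,t)$-atoms $a_i$ and of $(\lambda_i)\in l^1$ such that
$$
\lim_{k\rightarrow+\infty}\Big\Vert\nabla\Big(f-\sum_{i\leq k}\lambda_ia_i\Big)\Big\Vert_1=0.
$$
Let $\ato f\in[0,+\infty]$ be the infimum of $\sum_i|\lambda_i|$ over these decompositions. The space $\dot HS^1_{t,ato}(\Gamma)$ is defined by $\ato f<+\infty$.
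\end{defi}

\subsection{Characterization of Hardy-Sobolev spaces}
\begin{theo}[\cite{rt}, Theorem 2.12]\label{main}
Under \eqref{D}, \eqref{Da} and \eqref{P}, for every $t\in(1,+\infty]$,
$$
\dot S^{1,1}(\Gamma)=\dot M^{1,1}(\Gamma)=\dot HS^1_{\max}(\Gamma)=\dot HS^1_{t,ato}(\Gamma),
$$
with equivalent semi-norms. The atomic space is therefore the same for all $t$.
\end{theo}
From now on, $t\in(1,+\infty]$ is fixed and \eqref{D} is assumed.

\section{Proofs of the pointwise estimates}\label{pointwise}
We begin with two standard comparisons. For the first one, see \cite{hk}.

\begin{prop}\label{NM}
For all $f$ and all $x,y\in\Gamma$, one has $|f(x)-f(y)|\lesssim d(x,y)(Nf(x)+Nf(y))$.
\end{prop}
{\bf Proof: } let $r:=d(x,y)>0$ and $B_0:=B(x,2r)$. Given $z\in\{x,y\}$, put $B_j:=B(z,2^{1-j}r)$ for $j\geq1$. The balls $B_0,B_1,\ldots$ decrease, contain $z$ and are eventually equal to $\{z\}$. Since $B_0\subset B(z,3r)$, \eqref{D} gives $V(B_j)\lesssim V(B_{j+1})$ for all $j\geq0$. Hence
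$$
|f(z)-f_{B_0}|\leq\sum_{j\geq0}|f_{B_{j+1}}-f_{B_j}|\lesssim\sum_{j\geq0}\frac1{V(B_j)}\sum_{B_j}|f-f_{B_j}|\,m\lesssim rNf(z).
$$
Add the inequalities for $z=x$ and $z=y$.\fin

The second one is obtained by duality, as in \cite{dmrt,bd11,rt}.

\begin{prop}\label{NMp}
For all $f$, one has $\Mp f\leq Nf$. Under \eqref{Da} and \eqref{P}, also $Nf\lesssim\Mp f$.
\end{prop}
{\bf Proof: } let $B=B(x_B,r)$ contain $x$. If $F$ is admissible for $B$, then $\langle1,\delta F\rangle=0$ by \eqref{ipp}, so that $|\langle f,\delta F\rangle|=|\langle f-f_B,\delta F\rangle|\leq Nf(x)$.

For the converse we may suppose $r\geq1$, since otherwise $B$ is a single point. Put $\widetilde B:=B(x_B,r+1)$, $s:=\mathrm{sign}(f-f_B)$ and $w:=(s-s_B){\bf1}_B$. Then $|w|\leq2$, $\langle1,w\rangle=0$ and $\langle f,w\rangle=\sum_B|f-f_B|\,m$. By \eqref{P} and \eqref{gradedge}, every function $u$ satisfies
\begin{equation}\label{form}
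|\langle u,w\rangle|\leq2\sum_B|u-u_B|\,m\leq Cr\cdot\frac12\sum_{E_{\widetilde B}}|du|\,\mu.
\end{equation}
Give the space of antisymmetric functions $G$ on the finite set $E_{\widetilde B}$ the norm $\frac12\sum|G|\mu$. For the pairing $\frac12\sum GF\mu$, the dual norm is $\max|F|$. By \eqref{form}, $du\mapsto-\langle u,w\rangle$ is a well-defined linear form, of norm at most $Cr$, on a subspace. The Hahn-Banach theorem represents it by an antisymmetric $F$ with $|F|\leq Cr$, which we extend by $0$ outside $E_{\widetilde B}$.

By \eqref{ipp}, $\langle u,\delta F\rangle=\langle u,w\rangle$ for all $u$, that is, $\delta F=w$ on $\Gamma$. All neighbours of points of $B$ lie in $\widetilde B$. Moreover $r(\widetilde B)\leq2r$ and $V(\widetilde B)\lesssim V(B)$. So $cF/(rV(B))$ is admissible for $\widetilde B$, for a small constant $c>0$, and
$$
\frac1{rV(B)}\sum_B|f-f_B|\,m=\frac{\langle f,\delta F\rangle}{rV(B)}\leq\frac1c\,\Mp f(x).
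$$
Take the supremum over $B$.\fin

\section{The atomic decomposition of Lipschitz functions}\label{declip}
This section uses only \eqref{D}. Its goal is:

\begin{prop}\label{lip}
Every $L$-Lipschitz function $h$ on $\Gamma$, with $L>0$, satisfies $\ato h\lesssim L\,m(\{h\neq0\})$.
\end{prop}

We need two lemmas. The first one collects direct consequences of the definitions.

\begin{lem}\label{basic}
\begin{itemize}
\item[$1.$] Every $(1,t)$-atom $a$ satisfies $\Vert\nabla a\Vert_1\lesssim1$.
\item[$2.$] If $u$ is $L$-Lipschitz, supported in a ball $B$, and $\sum u\,m=0$, then $\ato u\lesssim LV(B)$.
\item[$3.$] If $df=\sum_ndf_n$ on every edge, then $\ato f\leq\sum_n\ato{f_n}$.
\end{itemize}
\end{lem}
{\bf Proof: } if $u$ is supported in $B=B(x,r)$, then $\nabla u$ is supported in $B(x,r+1)$, whose volume is $\lesssim V(B)$ by \eqref{plusone}. H\"older's inequality then gives item 1. In item 2 we get $\Vert\nabla u\Vert_t\lesssim LV(B)\cdot V(B)^{-1/t'}$, so that $u$ is $CLV(B)$ times an atom.

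For item 3, suppose that the right-hand side is finite, and choose decompositions of the $f_n$ with $\sum_{n,i}|\lambda_{n,i}|\leq\varepsilon+\sum_n\ato{f_n}$. On a fixed edge, $|du(x,y)|\leq C_{xy}\Vert\nabla u\Vert_1$ for all $u$. Therefore $df_n=\sum_i\lambda_{n,i}\,da_{n,i}$ on this edge and, by item 1, the double series $\sum_{n,i}\lambda_{n,i}\,da_{n,i}$ converges absolutely there, with sum $df$. Relabel it as $\sum_i\lambda_i\,da_i$. The triangle inequality at each vertex gives
$$
\nabla\Big(f-\sum_{i\leq k}\lambda_ia_i\Big)\leq\sum_{i>k}|\lambda_i|\nabla a_i,
$$
and the $L^1$ norm of the right-hand side tends to $0$ by item 1.\fin

The second lemma shows that the cancellation condition costs nothing. The tent of centre $x$ and radius $r>0$ is the $1$-Lipschitz function
$$
\tau_{x,r}:=\max(r-d(x,\cdot),0).
$$

\begin{lem}\label{cancel}
If $u$ is $2$-Lipschitz and $|u|\leq\tau_{x,r}$, then $\ato u\lesssim V(x,r)$.
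\end{lem}
{\bf Proof: } we spread the mass of $u$ over larger and larger balls. Put $\varphi_0:=u$ and, for $j\geq1$, $\varphi_j:=c_j\tau_{x,2^jr}$, where $c_j$ is determined by $\sum\varphi_jm=\sum u\,m$. Since $\tau_{x,2^jr}\geq2^{j-1}r$ on $B(x,2^{j-1}r)$,
$$
|c_j|\leq\frac{rV(x,r)}{2^{j-1}rV(x,2^{j-1}r)}.
$$
Thus, for every $j\geq0$, the function $\varphi_j-\varphi_{j+1}$ has integral $0$, is supported in $B(x,2^{j+1}r)$ and, by \eqref{D}, has Lipschitz constant $\lesssim2^{-j}V(x,r)/V(x,2^{j+1}r)$. As $c_j\rightarrow0$, we have $du=\sum_{j\geq0}d(\varphi_j-\varphi_{j+1})$ on every edge. Items 2 and 3 of Lemma \ref{basic} yield $\ato u\lesssim\sum_{j\geq0}2^{-j}V(x,r)$.\fin

\noindent{\bf Proof of Proposition \ref{lip}: } by homogeneity, take $L=1$. Let $\Omega:=\{h\neq0\}$.

\noindent{\bf Choice of the tents: } for $y\in\Omega$, the ball $B_y:=B(y,|h(y)|/2)$ is contained in $\Omega$. Run through an enumeration of $\Omega$, and keep $y$ whenever $B_y$ is disjoint from the balls kept earlier. Call $x_1,x_2,\ldots$ the finite or infinite sequence of points kept, and put
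$$
r_n:=|h(x_n)|,\qquad\tau_n:=\tau_{x_n,5r_n}.
$$
For any $y\in\Omega$, the ball $B_y$ meets some $B_{x_n}$. Since $|h(y)|\leq r_n+d(y,x_n)$,
$$
d(y,x_n)\leq\frac{|h(y)|+r_n}2\leq r_n+\frac{d(y,x_n)}2.
$$
It follows that $d(y,x_n)\leq2r_n$, and then that
\begin{equation}\label{cover}
|h(y)|\leq3r_n\leq\tau_n(y).
\end{equation}

\noindent{\bf Truncation of $h$: } for $n\geq0$, define
$$
\sigma_n:=\max(0,\tau_1,\ldots,\tau_n),\qquad h_n:=\max\big(-\sigma_n,\min(h,\sigma_n)\big).
$$
Each $h_n$ is $1$-Lipschitz, and $h_0=0$. By \eqref{cover}, at each point $h_n$ equals $h$ from some index on, so $h=\sum_{n\geq1}(h_n-h_{n-1})$ pointwise. The function $h_n-h_{n-1}$ is $2$-Lipschitz, and
$$
|h_n-h_{n-1}|\leq\sigma_n-\sigma_{n-1}\leq\tau_n.
$$
Lemma \ref{cancel}, item 3 of Lemma \ref{basic} and \eqref{D} now give
$$
\ato h\lesssim\sum_nV(x_n,5r_n)\lesssim\sum_nV(B_{x_n})\leq m(\Omega),
$$
because the $B_{x_n}$ are disjoint subsets of $\Omega$.\fin

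\section{Proof of the characterization of Hardy-Sobolev spaces}
Proposition \ref{NMp} gives $\dot S^{1,1}(\Gamma)=\dot HS^1_{\max}(\Gamma)$. By Proposition \ref{NM}, $CNf$ is a Haj\l asz gradient of $f$, so that $\dot S^{1,1}(\Gamma)\subset\dot M^{1,1}(\Gamma)$. Both statements come with the corresponding bounds on the semi-norms. It remains to close the cycle by proving
$$
\dot M^{1,1}(\Gamma)\subset\dot HS^1_{t,ato}(\Gamma)\subset\dot S^{1,1}(\Gamma).
$$

\subsection{$\dot M^{1,1}(\Gamma)\subset\dot HS^1_{t,ato}(\Gamma)$}\label{direct}
Recall McShane's formula (\cite{mcshane}): if $f$ is $L$-Lipschitz on a non-empty set $A$, then $\inf_{y\in A}(f(y)+Ld(\cdot,y))$ is an $L$-Lipschitz function on $\Gamma$ which equals $f$ on $A$.

\begin{prop}\label{MA}
If $g$ is a Haj\l asz gradient of $f$, then $\ato f\lesssim\Vert g\Vert_1$.
\end{prop}
{\bf Proof: } for $k\in\Z$, the function $f$ is $2^{k+1}$-Lipschitz on $A_k:=\{g\leq2^k\}$. Let $f_k$ be a $2^{k+1}$-Lipschitz function on $\Gamma$ equal to $f$ on $A_k$ (take $f_k:=0$ if $A_k$ is empty). On each edge, $df_k\rightarrow0$ as $k\rightarrow-\infty$, and $df_k=df$ for large $k$. Hence
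$$
df=\sum_{k\in\Z}d(f_{k+1}-f_k)
$$
on every edge. Now $f_{k+1}-f_k$ is $6\cdot2^k$-Lipschitz and vanishes on $A_k$. By Proposition \ref{lip} and item 3 of Lemma \ref{basic},
$$
\ato f\lesssim\sum_{k\in\Z}2^km(\{g>2^k\})=\sum_{x\in\Gamma}m(x)\sum_{k;\ 2^k<g(x)}2^k\leq2\Vert g\Vert_1,
$$
as required.\fin

\subsection{$\dot HS^1_{t,ato}(\Gamma)\subset\dot S^{1,1}(\Gamma)$}\label{converse}
This is the usual estimate on atoms (\cite{bd10}, Proposition 3.1, and \cite{rt}, Proposition 5.4).

\begin{prop}\label{AS}
Under \eqref{P}, every $f$ satisfies $\Vert Nf\Vert_1\lesssim\ato f$.
\end{prop}
{\bf Proof: } first let $a$ be a $(1,t)$-atom supported in $B=B(x,r)$. By \eqref{P}, $Na\lesssim\MHL(\nabla a)$. H\"older's inequality and the maximal theorem give
\begin{equation}\label{near}
\sum_{B(x,2r)}Na\,m\lesssim V(x,2r)^{1/t'}\Vert\nabla a\Vert_t\lesssim1.
\end{equation}
Since $a_B=0$, \eqref{P} and item 1 of Lemma \ref{basic} also give
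\begin{equation}\label{size}
\Vert a\Vert_1\lesssim r.
\end{equation}
Let $\rho:=d(x,y)>2r$, and let $B'$ be a ball containing $y$. If $B'$ misses $B$, then $a=0$ on $B'$. Otherwise $2r(B')\geq\rho-r>\rho/2$, so $B(x,\rho)$ lies in the ball concentric with $B'$ of radius $r(B')+2\rho\leq9r(B')$, and $V(x,\rho)\lesssim V(B')$. As $\sum_{B'}|a-a_{B'}|\,m\leq2\Vert a\Vert_1$, we deduce from \eqref{size} that
$$
Na(y)\lesssim\frac r{\rho\,V(x,\rho)}.
$$
By \eqref{D}, the annulus $2^jr<\rho\leq2^{j+1}r$, $j\geq1$, therefore contributes $\lesssim2^{-j}$ to $\Vert Na\Vert_1$. Together with \eqref{near}, this shows that $\Vert Na\Vert_1\lesssim1$.

Now take an atomic decomposition $(\lambda_i,a_i)$ of $f$. Then $df=\sum_i\lambda_i\,da_i$ on every edge. Summing along paths, we get $f(y)-f(z)=\sum_i\lambda_i(a_i(y)-a_i(z))$ for all $y,z\in\Gamma$. Averaging in $z$ over any ball $B'$ gives $f-f_{B'}=\sum_i\lambda_i(a_i-(a_i)_{B'})$. Thus $Nf\leq\sum_i|\lambda_i|Na_i$, and $\Vert Nf\Vert_1\lesssim\sum_i|\lambda_i|$.\fin

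\noindent Theorem \ref{main} is proved.

\subsection{Complements}
The following remarks are not needed for Theorem \ref{main}.

\begin{rem}\rm
In the definition of atoms, one may replace cancellation by the size condition $\Vert a\Vert_t\leq r(B)V(B)^{-1/t'}$ (\cite{rt}, Remark 2.13). Indeed, the function $u$ of Lemma \ref{cancel} is then itself $CV(x,r)$ times an atom. In Proposition \ref{AS}, cancellation served only to prove \eqref{size}, which now follows from H\"older's inequality.
\end{rem}

\begin{rem}\rm
The atoms produced in Section \ref{declip} are $C/V(B)$-Lipschitz. For them, $Na\lesssim1/V(B)$ and $|a|=|a-a_B|\lesssim r(B)/V(B)$ on $B$, so \eqref{near} and \eqref{size} hold without \eqref{P}. The equality $\dot M^{1,1}(\Gamma)=\dot S^{1,1}(\Gamma)$, which is the discrete case of the result of \cite{kt}, is thus obtained from \eqref{D} alone.
\end{rem}

\begin{rem}\rm
The companion statement for $1<p<+\infty$ (\cite{rt}, Theorem 2.9) involves no atoms, and we only recall why it holds. Assume \eqref{Da} and, for some $q\in[1,p)$, the inequality
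\begin{equation}\tag{$P_q$}
\sum_B|f-f_B|^qm\leq Cr(B)^q\sum_B(\nabla f)^qm.
\end{equation}
(In \cite{rt}, this is deduced from $(P_p)$ by the theorem of Keith and Zhong \cite{kz}.) For distinct $x\sim y$, the field with $F(x,y)=-F(y,x)=1/(2V(x,2))$, and zero elsewhere, is admissible for $B(x,2)$. Since $V(x,2)\lesssim m(x)\lesssim\mu_{xy}$, it gives the first inequality in
$$
\nabla f\lesssim\Mp f\leq Nf\lesssim\big(\MHL(\nabla f)^q\big)^{1/q},
$$
and the last one comes from $(P_q)$. Also, $\nabla f(x)\leq\max_{y\sim x}(g(x)+g(y))\lesssim\MHL g(x)$ for each Haj\l asz gradient $g$. By Proposition \ref{NM} and the maximal theorem, $\Vert\nabla f\Vert_p$, $\Vert\Mp f\Vert_p$, $\Vert Nf\Vert_p$ and $\inf_g\Vert g\Vert_p$ are comparable. For $p=+\infty$ no Poincar\'e inequality is needed, as $f$ is $C\Vert\nabla f\Vert_\infty$-Lipschitz.
\end{rem}

\end{document}
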